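# Ising spin glass models versus Ising models: the exact upper phase boundary on arbitrary graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove two-sided inequalities, valid on every finite graph, between the free energy of an Ising spin glass and the free energies of two non-random ferromagnets on the same graph. The couplings may have arbitrary bond-dependent symmetric laws, or biased laws with a common Nishimori temperature. It follows that, along any sequence of graphs with extensive coupling variance, the spin glass keeps its paramagnetic free energy exactly as long as both ferromagnets keep theirs. This proves the rule for the upper phase boundary that Ostilli proposed for infinite dimensional graphs, with no hypothesis on degrees, loops, symmetry or local limits. One of the inequalities has an optimal constant and corrects the sign in the proposed formula for the free energy.

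## 1. Introduction

The free energy of a spin glass is much harder to control than that of a ferromagnet, and the available methods depend strongly on the geometry. Ostilli [1, 2] proposed that on infinite dimensional graphs this difficulty disappears above the transition. One takes two ferromagnets on the given graph, with high temperature parameters $\mathbb E\tanh(\beta J_b)$ and $\mathbb E\tanh^2(\beta J_b)$. The paramagnetic phase should end when the first of these *related Ising models* orders. His derivation uses replicas and neglects overlapping paths without estimating their contribution.

Rigorous results confirm the spin glass line for particular families of graphs. Aizenman, Lebowitz and Ruelle [3] treated the high temperature phase of the Sherrington–Kirkpatrick (SK) model. Guerra and Toninelli [4] found the exact paramagnetic region for symmetric couplings on Erdős–Rényi graphs. Marinari, Mourrat and Parisi [5] recently showed that on vertex-transitive graphs of large degree, with centered couplings, the free energy is close to the SK one at all temperatures. For deterministic $q$-regular graphs of large girth and couplings $\pm1$, Montanari and Ren [6] obtain the paramagnetic free energy when $\beta<1/(4\sqrt{q-1})$. The predicted threshold there is $(q-1)\tanh^2\beta=1$.

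Here we remove the geometry from the problem. We compare the spin glass with its related Ising models on each finite graph, at each temperature, with constants that do not depend on the graph. Both the ferromagnetic and the spin glass line follow, together with their intersection. For symmetric couplings, the result says that the second moment method for $Z/\mathbb E[Z\mid |J|]$ finds the exact high temperature region on every graph.

Several tools are borrowed:

- Nishimori's gauge transformation [7];
- the information-percolation bound of Abbe and Boix-Adserà [8] and of Polyanskiy and Wu [9];
- estimators built from sums over paths [10, 11];
- revealing a small fraction of the spins [12];
- sequential coupling in the manner of Marton [13].

For Gaussian couplings, W.-K. Chen's convexity theorem [14] gives a counterpart of the comparison in Sec. 8.3, and Y. Chen [15] has applied it to the critical SK model. The main new step is a bond deletion argument. It reduces an arbitrary graph to one whose cavity correlations are all small, and shows that the related Ising model on the latter is essentially subcritical.

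Section 2 introduces the models and Sec. 3 states the results. Sections 4–8 contain the proofs. Applications are given in Sec. 9 and conclusions in Sec. 10.

## 2. Models

Consider a finite simple graph with $N$ vertices and set of bonds $\Gamma$. For $b=(i,j)$ write $\tilde\sigma_b=\sigma_i\sigma_j$. The Hamiltonian is $H=-\sum_bJ_b\tilde\sigma_b$, with independent square integrable couplings of laws $\mu_b$.

We assume throughout that there is a $\beta_N\in[0,\infty)$, common to all bonds, such that

$$e^{-\beta_NJ}\,d\mu_b(J)\ \text{ is a symmetric measure.}\tag{1}$$

Equivalently, given $|J_b|$, the sign of $J_b$ has mean $\alpha_b=\tanh(\beta_N|J_b|)$. The laws of the $|J_b|$ are arbitrary and may depend on $b$. Condition (1) covers all symmetric laws ($\beta_N=0$), the positively biased plus-minus law, Gaussian laws with mean equal to $\beta_N$ times the variance, and all dilutions of these.

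Put

$$P(z)=2^{-N}\sum_\sigma\prod_{b\in\Gamma}(1+z_b\tilde\sigma_b).\tag{2}$$

The quenched free energy splits as

$$\mathbb E\log Z=N\log2+\sum_b\mathbb E\log\cosh(\beta J_b)+\phi(\beta),\qquad \phi(\beta)=\mathbb E\log P(\{\tanh\beta J_b\}).$$

The paramagnetic value corresponds to $\phi=o(N)$. For a ferromagnet with parameters $z\in[0,1]^\Gamma$, the analogous term is $\phi_I(z)=\log P(z)$.

With $t_b=\tanh(\beta|J_b|)$, the two related Ising models have parameters

$$F^{(1)}_b=\mathbb E\tanh(\beta J_b)=\mathbb E\,\alpha_bt_b,\qquad F^{(2)}_b=\mathbb E\tanh^2(\beta J_b)=\mathbb E\,t_b^2 .$$

Both are nondecreasing in $\beta$. We have $F^{(1)}\ge F^{(2)}$ for $\beta\le\beta_N$, and the opposite inequality for $\beta\ge\beta_N$.

Finally, let $\omega$ be the random subgraph containing each bond independently with probability $z_b$. Its cycle rank is $\mathrm{cr}(\omega)=|\omega|-N+\#\{\text{components}\}$. We set $\nu(z)=\mathbb E\,\mathrm{cr}(\omega)$.

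## 3. The mapping

### 3.1 Inequalities on a finite graph

Define

$$S(z)=N+\sum_bz_b,\qquad \Psi(z)=c_0\,S(z)\left(\frac{\phi_I(z)}{S(z)}\right)^{63},$$

where $c_0>0$ is an absolute constant fixed in Sec. 7.

**Theorem 1.** *The following hold on every finite graph.*

*(i) If $\beta\le\beta_N$, then*
$$\Psi(F^{(1)})\le\phi(\beta)\le\phi_I(F^{(1)}).$$
*The upper bound holds for all $\beta$.*

*(ii) If $\beta\ge\beta_N$ and $V=\beta^2\sum_b\mathbb EJ_b^2>0$, then*
$$\phi(\beta)\le\phi(\beta_N)-\frac{\big[\Psi(F^{(2)})-\phi(\beta_N)\big]_+^2}{2V}.$$

*(iii) If $\beta\ge\beta_N$ and $t_b\le t_*<1$ almost surely for all $b$, then*
$$\phi(\beta)\ge-\frac{\nu(F^{(2)})}{2(1-t_*)}\ge-\frac{1+t_*^2}{2(1-t_*)}\,\phi_I(F^{(2)}).$$

For bounded symmetric couplings we obtain, at every temperature,

$$\frac{\Psi(F^{(2)})^2}{2V}\ \le\ -\phi(\beta)\ \le\ \frac{1+t_*^2}{2(1-t_*)}\,\phi_I(F^{(2)}).\tag{3}$$

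The constant $1/2$ on the right is optimal. On a ring of $\ell$ bonds with fair couplings $\pm1$ and $t=\tanh\beta$,

$$\phi=\tfrac12\log(1-t^{2\ell}),\qquad \phi_I(F^{(2)})=\log(1+t^{2\ell}),\qquad\nu(F^{(2)})=t^{2\ell},$$

so (iii) is asymptotically an equality as $\beta\to0$. Also, (3) shows that $\phi$ and $\phi_I$ have opposite signs. The formula $\phi\simeq+\frac12\phi_I(F^{(2)})$ of [1] therefore cannot hold with small relative error.

### 3.2 Phase diagram: upper critical surface

**Theorem 2.** *Consider any sequence of graphs with $N\to\infty$, and laws satisfying (1) with a fixed $\beta_N$ and $\sum_b\mathbb EJ_b^2=O(N)$. For each $\beta>0$ the following are equivalent:*

*(a) $\phi(\beta')=o(N)$ for all $\beta'\le\beta$;*

*(b) $\phi_I(F^{(1)})=o(N)$ and $\phi_I(F^{(2)})=o(N)$ at $\beta$;*

*(c) $\nu(F^{(1)})=o(N)$ and $\nu(F^{(2)})=o(N)$ at $\beta$.*

Let $\beta_c$, $\beta_c^{(F)}$ and $\beta_c^{(SG)}$ be the infima of the $\beta$ at which $\phi$, $\phi_I(F^{(1)})$ and $\phi_I(F^{(2)})$, respectively, fail to be $o(N)$. Theorem 2 gives

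$$\beta_c=\min\{\beta_c^{(F)},\beta_c^{(SG)}\}.\tag{4}$$

If $\varphi=\lim\phi/N$ exists and $0<\beta_c<\infty$, then $\varphi$ is not analytic at $\beta_c$. Indeed, it vanishes below $\beta_c$ but not on a whole neighborhood of $\beta_c$. By (c), the boundary can also be found from Bernoulli percolation alone.

Equation (4) locates a transition whenever the related Ising models have $\phi_I=o(N)$ at high temperature. This is the only sense in which infinite dimensionality matters. If short loops carry extensive weight, as on $\mathbb Z^d$ at fixed $d\geq2$, both sides of (4) vanish. Theorem 1 still holds in that case, but it does not locate the transition.

## 4. Sums over closed paths

Expanding (2), $P(z)$ is the sum of $z(\gamma)=\prod_{b\in\gamma}z_b$ over all subgraphs $\gamma$ with even degrees. Below, paths and cycles are always self-avoiding.

**Lemma 1.** *Let $z\in[0,1]^\Gamma$.*

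*(a) $0\le\partial\phi_I/\partial z_b\le1$. In particular $0\le\phi_I(z)\le\sum_bz_b$.*

*(b) $\phi_I(z)\le\sum_{\text{cycles }C}z(C)$.*

*(c) Order the bonds, and let $p_b$ be the probability that the ends of $b$ are connected by bonds of $\omega$ preceding $b$. Then*
$$\nu(z)=\sum_bz_bp_b\le(1+\max_bz_b)\,\phi_I(z).$$

*Proof.* (a) Write $P=A+z_bB$. The expansion gives $B\ge0$, and (2) gives $B\le A$.

(b) An even subgraph is a union of bond-disjoint cycles, so $P\le\prod_C(1+z(C))$.

(c) An added bond raises the cycle rank by one exactly when its ends are already connected. This gives the identity. Since $\omega$ has $2^{\mathrm{cr}(\omega)}$ even subgraphs, $P(z)=\mathbb E\,2^{\mathrm{cr}(\omega)}$. Harris' inequality states that increasing functions of independent bonds are positively correlated. Hence adding $b$ to the preceding bonds multiplies $P$ by at least $1+z_bp_b$. Conclude with $\log(1+x)\ge x/(1+x)$. ∎

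## 5. The Nishimori line

Call $u_b$ a *Nishimori variable* if its law is $(1+y)\pi_b(dy)$, where $\pi_b$ is a symmetric probability measure on $[-1,1]$. Then $\mathbb Eu_b=\mathbb Eu_b^2=:z_b$. Examples are $\tanh(\beta_NJ_b)$ and any $\{0,1\}$-valued variable.

**Proposition 1.** *For independent Nishimori variables on any finite graph,*
$$R:=\mathbb E\log P(u)\ \ge\ \Psi(z).$$

The proof occupies Secs. 5–7. Draw $\sigma$ uniformly and let $Y_b=\tilde\sigma_bu_b$. The law of $Y$ has density $P(Y)$ with respect to $\bigotimes_b\pi_b$, and $P(Y)=P(u)$. Hence $R$ is the relative entropy of these two laws, and $R\ge0$.

Define the cavity correlation

$$\rho_b=\mathbb E\,c_b^2,\qquad c_b=\mathbb E[\tilde\sigma_b\mid Y_f,\ f\ne b].$$

It cannot increase when other bonds are deleted. Since $P_\Gamma=P_{\Gamma\setminus b}\,(1+Y_bc_b)$ and $\pi_b$ is symmetric,

$$R_\Gamma-R_{\Gamma\setminus b}=\mathbb E\int(1+yc_b)\log(1+yc_b)\,\pi_b(dy)\ \ge\ \tfrac12z_b\rho_b.\tag{5}$$

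We shall bound $\rho_b$ from below by sums over paths. Discard the bonds with $z_f=0$ and take weights $0<v_f\le z_f$. Let $\mathcal P$ be a nonempty family of paths joining the ends of $b$ without using $b$. Write $v(\mathcal P)=\sum_{\gamma\in\mathcal P}v(\gamma)$ and

$$T=\sum_{\gamma\in\mathcal P}\prod_{f\in\gamma}\frac{v_f}{z_f}Y_f,\qquad U(\gamma)=\sum_{\gamma'\in\mathcal P}v(\gamma'\setminus\gamma)\prod_{f\in\gamma\cap\gamma'}\frac{v_f}{z_f}.$$

Given $\sigma$, the $Y_f$ are independent, with mean $z_f\tilde\sigma_f$ and second moment $z_f$. Therefore

$$\mathbb E\,Tc_b=\mathbb E\,T\tilde\sigma_b=v(\mathcal P),\qquad \mathbb E\,T^2=\sum_{\gamma\in\mathcal P} v(\gamma)U(\gamma).$$

The Cauchy–Schwarz inequality gives

$$\rho_b\ \ge\ \frac{v(\mathcal P)}{\max_{\gamma\in\mathcal P}U(\gamma)}.\tag{6}$$

## 6. Graphs with small cavity correlations

Let $m\ge m_0$ be an integer, where $m_0$ is a sufficiently large absolute constant. Set

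$$M=m^4,\quad L=m^5,\quad h=m^{-5},\quad\xi=m^{-11},\quad\zeta=m^{-22},\quad\eta=m^{-62}.$$

We also use an enlarged graph. It has one extra vertex $g$, joined to every other vertex by a bond whose Nishimori variable is Bernoulli with mean $h$. Quantities in this graph carry a superscript $+$. Each extra bond with value $1$ multiplies $P$ by at most $2$, so

$$R^+\le R+hN\log2.\tag{7}$$

**Lemma 2.** *Suppose that $\sum_{b\ni i}z_b\le m$ for every vertex $i$, and that every $b\in\Gamma$ satisfies*
$$\rho_b<\eta/4,\qquad \rho_b^+<m^{-4}/72 .$$
*Then $\phi_I\big((1-1/m)z\big)\le\eta\sum_bz_b$.*

*Proof.* Let $v=\theta z$ with $0<\theta\le1-1/m$. Paths lie in the original graph unless $g$ is mentioned.

Let $\chi(i)$ be the total $v$-weight of the paths starting at $i$, including the trivial path. Let $\Lambda(b)$ be the total weight of the paths joining the ends of $b$ in $\Gamma\setminus b$. Consider the conditions

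$$\chi(i)\le M\ \text{ for all }i,\qquad\Lambda(b)\le\eta\ \text{ for all }b.\tag{8}$$

They hold strictly for small $\theta$. We show that, whenever (8) holds, none of its inequalities is an equality. By continuity, (8) then holds at $\theta=1-1/m$. Lemma 1(b) gives $\phi_I(v)\le\sum_bv_b\Lambda(b)$, which proves the lemma.

Assume (8) from now on. Call a path *short* if it has at most $L$ bonds. Call it *heavy* if it is short and has weight greater than $\xi$.

**Step 1: long paths.** Cutting a path at $n$ of its vertices, with repetitions allowed, produces $n+1$ paths. Hence the paths from a given vertex satisfy

$$\sum_\gamma\binom{|\gamma|+n}{n}v(\gamma)\le M^{n+1}.$$

Take $n=70$. The paths from a given vertex that are not short weigh in total at most $70!\,M^{71}L^{-70}\le m^{-63}$.

**Step 2: competing paths.** We claim that the short paths between two distinct vertices, apart from one of maximal weight, weigh in total at most $\zeta$.

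Let $X$ be the total weight of all these short paths, and $X'$ the total without the maximal one. Then

$$X'^2\le XX'\le\sum_{\gamma\ne\gamma'}v(\gamma)v(\gamma').$$

Two such paths agree up to a vertex $k$ and then separate. Let $l$ be the first vertex at which $\gamma'$ returns to $\gamma$. The pair is determined by the following data:

- the common initial path, of total weight at most $M$;
- the oriented cycle through $k$ formed by the two pieces from $k$ to $l$, of total weight at most $\sum_{b\ni k}v_b\Lambda(b)\le m\eta$;
- the position of $l$ on that cycle, with at most $L$ choices;
- the two remaining paths from $l$, of total weight at most $M^2$.

Thus $X'^2\le M^3Lm\eta=\zeta^2$, which proves the claim.

There are two consequences. If a heavy path joins two vertices, all other short paths between them weigh in total at most $\zeta$. And in every case, the short paths between them that are not heavy weigh in total at most $\xi+\zeta\le2\xi$.

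**Step 3: ears.** Fix a bond $b=(i,j)$ and work in $\Gamma\setminus b$. An *ear* of a subgraph is a short path with distinct ends in the subgraph, and with no bond and no inner vertex in it. The subgraph is *clean* if it has no heavy ear.

Let $\mathcal F$ be either the family of all paths from $i$ to $j$, or the family of all paths from one given vertex. We claim that

$$v(\{\gamma\in\mathcal F:\ \gamma\text{ is short and not clean}\})\le\frac3m\,v(\mathcal F).\tag{9}$$

For each such $\gamma$, choose a heavy ear with ends $k,l$, and substitute it for the segment $\gamma[k,l]$. The result $\hat\gamma$ belongs to $\mathcal F$ and has at most $2L$ bonds. Moreover,

$$v(\gamma)\le v(\hat\gamma)\,v(\gamma[k,l])/\xi.$$

Given $\hat\gamma$, there are at most $3L^2$ choices of $k,l$. By Step 2, the possible segments $\gamma[k,l]$ weigh in total at most $\zeta$. Since $3L^2\zeta/\xi=3/m$, (9) follows.

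Next, consider a clean subgraph with at most $2L+2$ vertices. By Step 2, its oriented ears weigh in total at most $(2L+2)^2\,2\xi\le1/2$. Consequently,

$$\text{all finite sequences of its oriented ears, including the empty one, weigh in total at most }2.\tag{10}$$

**Step 4: $\Lambda(b)=\eta$ is impossible.** Suppose that equality holds. Let $\mathcal P$ be the family of short clean paths from $i$ to $j$ in $\Gamma\setminus b$. By Step 1 and (9),

$$v(\mathcal P)\ge\eta(1-3/m)-m^{-63}\ge\eta/2.$$

Fix $\gamma\in\mathcal P$. Every $\gamma'\in\mathcal P$ consists of ears of $\gamma$, separated by possibly trivial runs along $\gamma$. A run is determined by its ends, so $\gamma'$ is determined by its sequence of oriented ears. By (10), $U(\gamma)\le2$. Now (6) gives $\rho_b\ge\eta/4$, contrary to the hypothesis.

**Step 5: $\chi(i)=M$ is impossible.** Suppose that equality holds. Let $\chi^{i}(j)$ be the weight of the paths from $j$ avoiding $i$. Then

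$$M=1+\sum_jv_{ij}\,\chi^i(j).$$

Some neighbor $j$ therefore has $\chi^i(j)\ge(M-1)/m$. Let $b=(i,j)$, and write $\chi_b$ for $\chi$ computed in $\Gamma\setminus b$. Since $v_b\le1-1/m$,

$$\chi_b(j)\ge\frac{M-1}{m},\qquad\chi_b(i)=M-v_b\chi^i(j)\ge\frac Mm .$$

Consider pairs $(\gamma_1,\gamma_2)$ of short clean paths in $\Gamma\setminus b$, starting at $i$ and $j$ respectively. By Step 1 and (9), their total weight is at least $(1-4/m)^2(m^6-m^2)$.

Discard the pairs that intersect or are joined by a heavy ear of their union. Each discarded pair produces a path from $i$ to $j$ in $\Gamma\setminus b$, as follows. If the paths intersect, follow $\gamma_1$ to its first vertex on $\gamma_2$, then follow $\gamma_2$ backwards. Otherwise cross from $\gamma_1$ to $\gamma_2$ along the heavy ear.

The pair is determined by this path, the two transfer vertices, and the two unused ends of $\gamma_1$ and $\gamma_2$. The discarded weight is thus at most

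$$\eta\,\xi^{-1}(L+1)^2M^2\le4m^{-33}.$$

The remaining pairs are disjoint, have clean union, and weigh in total at least $m^6/2$.

Join the far ends of each remaining pair to $g$, and give the extra bonds the weight $v=h$. We obtain a family $\mathcal P$ of paths from $i$ to $j$ in the enlarged graph, with

$$v(\mathcal P)\ge h^2m^6/2=m^{-4}/2.$$

To bound $U(\gamma)$, fix $\gamma\in\mathcal P$, coming from $(\gamma_1,\gamma_2)$. Split $\gamma'$ at $g$ into two halves and sum over each half separately. A half consists of:

- a sequence of ears of $\gamma_1\cup\gamma_2$, together with the runs preceding them, which the ears determine;
- a last run, ending at the last vertex $k$ of the half that lies on $\gamma_1\cup\gamma_2$;
- a final piece from $k$ to $g$.

The ears contribute at most $2$, by (10). For the rest there are two cases.

If the final piece is one of the two extra bonds of $\gamma$, the last run is determined and the contribution is at most $1$.

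Otherwise the final piece shares no bond with $\gamma$, and the possible final pieces from $k$ weigh at most $hM=1/m$. A last run of length $n$ has at most two possible directions and carries the factor $\theta^n$. This case contributes at most $2m^{-1}\sum_{n\ge0}\theta^n\le2$.

Each half therefore contributes at most $2(1+2)=6$, and $U(\gamma)\le36$. By (6), $\rho_b^+\ge m^{-4}/72$, contrary to the hypothesis. ∎

## 7. General graphs

We now prove Proposition 1 by reducing an arbitrary graph to the situation of Lemma 2. Write $S=S(z)$ and fix $m\ge m_0$.

**Splitting vertices.** Distribute the bonds at each vertex among copies of that vertex, opening a new copy only when the weighted degree of the current one would exceed $m$. At most $2\sum_bz_b/(m-1)$ vertices are added, so the new graph has at most $S$ vertices.

Restrict (2) on the new graph to configurations in which all copies of a vertex agree. This shows that $\phi_I$ decreases by at most $\log2$ per added vertex.

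The entropy $R$ does not increase. To see this, attach independent fair signs to the copies, and multiply each $Y_b$ by the signs at its ends. This maps the law of $Y$ to the corresponding law on the new graph and preserves $\bigotimes_b\pi_b$. The data processing inequality applies.

**First deletion.** As long as some bond of the current graph has $\rho_b\ge\eta/4$, delete it. By (5) and the nonnegativity of relative entropy, the deleted bonds have total weight $\sum z_b\le8m^{62}R$.

**Second deletion.** As long as some bond not incident to $g$ has $\rho_b^+\ge m^{-4}/72$, delete it. By (5) in the enlarged graph and (7), these bonds have total weight at most $144\,m^4(R+hS)$.

Deletions do not increase cavity correlations, so the remaining graph satisfies Lemma 2. By Lemma 1(a), restoring the deleted bonds raises $\phi_I$ by at most their total weight, and removing the factor $1-1/m$ raises it by at most $S/m$. Altogether,

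$$\phi_I(z)\le\frac{2S}{m-1}+8m^{62}R+144\,m^4(R+m^{-5}S)+\frac Sm+\eta S\le C\Big(\frac Sm+m^{62}R\Big),$$

with an absolute constant $C$.

Let $x=\phi_I(z)/S$. We have $x\le1$, and may assume $x>0$. Choose $m=\lceil\max(m_0,2C)/x\rceil$. Then

$$R\ge\frac{xS}{2Cm^{62}}\ge c_0\,S\,x^{63}$$

for an absolute $c_0>0$. ∎

## 8. Free energy off the Nishimori line

### 8.1 Proof of Theorem 1(i)

Since $P$ is affine in each variable, Jensen's inequality gives $\phi(\beta)\le\log P(F^{(1)})$ for all $\beta$.

Let $\beta\le\beta_N$, so that $t_b\le\alpha_b$. Given $|J_b|$, generate the sign $s_b$ of $J_b$ as follows. With probability $(\alpha_b-t_b)/(1-t_b)$, call the bond *forced* and set $s_b=1$. Otherwise draw $s_b$ with mean $t_b$.

On a forced bond, let $u_b$ be a fresh Bernoulli variable with mean $t_b$. On the other bonds, let $u_b=t_bs_b$. The $u_b$ are independent Nishimori variables with means $F_b^{(1)}$.

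Conditionally on the couplings and on the set of forced bonds, $P(u)$ has mean $P(\{t_bs_b\})$. Jensen's inequality and Proposition 1 give

$$\phi(\beta)\ge\mathbb E\log P(u)\ge\Psi(F^{(1)}).\qquad∎$$

### 8.2 Proof of Theorem 1(ii)

Fix the $|J_b|$, and let $f(s)=\log P(\{t_bs_b\})$ for $s\in\{\pm1\}^\Gamma$. Let $Q_t$ and $Q_\alpha$ have densities $P(\{t_bs_b\})$ and $P(\{\alpha_bs_b\})$ with respect to fair signs.

By gauge invariance, the law of $f$ under $Q_t$ is the same as under independent signs with means $t_b$, and likewise for $Q_\alpha$. Changing one sign changes $f$ by at most $2\beta|J_b|$. The bounded differences inequality [16] therefore gives, for $\lambda\geq0$,

$$\log\mathbb E_{Q_t}e^{\lambda(\mathbb E_{Q_t}f-f)}\le\frac{\lambda^2}2\sum_b\beta^2J_b^2 .$$

By the variational formula for relative entropy,

$$\lambda\,(\mathbb E_{Q_t}f-\mathbb E_{Q_\alpha}f)\le\mathrm{KL}(Q_\alpha\|Q_t)+\frac{\lambda^2}2\sum_b\beta^2J_b^2 .$$

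Now average over the $|J_b|$. The term $\mathbb E_{Q_\alpha}f$ becomes $\phi(\beta)$, and the relative entropy becomes $\phi(\beta_N)-\phi(\beta)$. The term $\mathbb E_{Q_t}f$ becomes the entropy $R$ of Nishimori variables with means $F_b^{(2)}$, which is at least $\Psi(F^{(2)})$. Thus

$$\lambda\big(\Psi(F^{(2)})-\phi(\beta)\big)-\frac{\lambda^2V}2\le\phi(\beta_N)-\phi(\beta).$$

Taking $\lambda=0$ recovers Nishimori's inequality $\phi(\beta)\le\phi(\beta_N)$. We may therefore replace $\phi(\beta)$ by $\phi(\beta_N)$ on the left. Optimizing over $\lambda\geq0$ proves (ii). ∎

### 8.3 Proof of Theorem 1(iii)

Let $\sigma$ be uniform. Given $\sigma$, let $X_b$ be independent signs with means $t_b\tilde\sigma_b$. The information-percolation bound [8, 9] states that, for any $A\subset\Gamma$,

$$\mathbb E\big(\mathbb E[\sigma_i\sigma_j\mid X_A]^2\big)\le\Pr(i\leftrightarrow j\text{ in }A),\tag{11}$$

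where bond $b$ is open with probability $t_b^2$.

We recall its proof. Given all other data, let $c$ be the mean of $\tilde\sigma_b$, and let $d$ be the covariance of $\tilde\sigma_b$ with $\sigma_i\sigma_j$. Observing $X_b$ increases the mean square of the conditional expectation by $t_b^2d^2/(1-t_b^2c^2)$. This is at most $t_b^2$ times the increase obtained by observing $\tilde\sigma_b$ itself. We may therefore replace each $X_b$ in turn by an exact observation made with probability $t_b^2$, which gives (11).

Now let $\beta\ge\beta_N$. Fix the $|J_b|$ and discard the bonds with $t_b=0$. Independently for each bond, declare it *biased* with probability $\alpha_b/t_b$ and *fair* otherwise. The correct sign law is obtained by giving biased bonds mean $t_b$ and fair bonds mean $0$. Condition on these types, and order the bonds with the biased ones first.

We construct signs $s_b$ successively from the $X_b$. On biased bonds, put $s_b=X_b$. At a fair bond, write $t=t_b$ and put

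$$c=\mathbb E[\tilde\sigma_b\mid s_{<b}],\qquad\epsilon=\operatorname{sign}c,\qquad r=\frac{t|c|}{1+t|c|},$$

with $\epsilon=1$ if $c=0$. If $X_b=\epsilon$, reverse it with probability $r$. Otherwise leave it unchanged. Call the result $s_b$.

With $p=(1+t\epsilon\tilde\sigma_b)/2$, we have

$$\Pr(s_b=\epsilon\mid\sigma,s_{<b})=p(1-r),\qquad\mathbb E[p\mid s_{<b}]=\frac1{2(1-r)}.$$

Hence $s_b$ is fair given the past. By gauge invariance, $P(\{t_bs_b\})$ has its correct conditional law in the spin glass.

Relative to fair signs, $X$ has density $P$ and $s$ has density $P_{\rm biased}$, the function (2) restricted to the biased bonds. Since $\mathbb E\log P_{\rm biased}\ge0$ is a relative entropy,

$$-\mathbb E\log P(\{t_bs_b\})\le\mathrm{KL}(s\|X)\le\mathrm{KL}\big((\sigma,s)\|(\sigma,X)\big).\tag{12}$$

By the chain rule, the last term is a sum over fair bonds of expected relative entropies between Bernoulli laws with parameters $p(1-r)$ and $p$.

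Let $\Phi(x)=(1+x)\log(1+x)-x$. We have $\Phi(x)\le x^2/2$ for $x\ge0$, and $\Phi(-r)\le r^2/(2(1-r))$. Also $p/(1-p)\le(1+t)/(1-t)$. Each of these relative entropies equals

$$p\,\Phi(-r)+(1-p)\,\Phi\Big(\frac{pr}{1-p}\Big)\le\frac{pr^2}2\Big(\frac1{1-r}+\frac p{1-p}\Big)\le\frac{pr^2}{(1-r)(1-t)}.$$

Since $r/(1-r)=t|c|$, its mean given $s_{<b}$ is at most $t^2c^2/(2(1-t))$.

The signs $s_{<b}$ are a randomized function of $X_{<b}$. Thus (11) gives $\mathbb Ec^2\le p_b$, where $p_b$ is as in Lemma 1(c) for the parameters $\{t_f^2\}$. Therefore (12) is at most

$$\frac1{2(1-t_*)}\sum_bt_b^2p_b=\frac{\nu(\{t_b^2\})}{2(1-t_*)}.$$

The right side does not depend on the types. Because $\nu$ is affine in each variable, averaging over the $|J_b|$ gives the first inequality of (iii). The second is Lemma 1(c). ∎

### 8.4 Proof of Theorem 2

Since $F_b^{(1)}\le\beta\beta_N\mathbb EJ_b^2$ and $F_b^{(2)}\le\beta^2\mathbb EJ_b^2$, the quantities $S(F^{(1)})$, $S(F^{(2)})$ and $V$ are $O(N)$.

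*(b) is equivalent to (c).* For Bernoulli variables, $R=\nu(z)\log2$. Proposition 1 and Lemma 1(c) give

$$\Psi(z)\le\nu(z)\log2,\qquad \nu(z)\le2\phi_I(z),$$

and the equivalence follows.

*(b) implies (a).* By monotonicity, (b) holds at every $\beta'\le\beta$. Theorem 1(i) gives $\phi(\beta')\le o(N)$, and also $\phi(\beta')\ge0$ if $\beta'\le\beta_N$.

For $\beta'>\beta_N$, set to zero all couplings with $|J_b|>K$. This preserves (1) and decreases $F^{(2)}$. It changes $\phi$ by at most

$$2\beta'\sum_b\mathbb E\big[|J_b|;\,|J_b|>K\big]=O(N/K).$$

Apply Theorem 1(iii), let $N\to\infty$, and then let $K\to\infty$.

*(a) implies (b).* If $\beta\le\beta_N$, Theorem 1(i) gives $\phi_I(F^{(1)})=o(N)$. Since $F^{(2)}\le F^{(1)}$, (b) follows.

If $\beta>\beta_N$, both $\phi(\beta)$ and $\phi(\beta_N)$ are $o(N)$. Theorem 1(ii) gives $\Psi(F^{(2)})=o(N)$, hence $\phi_I(F^{(2)})=o(N)$. Since $F^{(1)}\le F^{(2)}$, (b) follows. ∎

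## 9. Applications to infinite dimensional models

### 9.1 Regular graphs of large degree

Take any $q$-regular graphs with $q\to\infty$, and Gaussian couplings with mean $J_0/q\ge0$ and variance $\tilde J^2/q>0$. We must determine when $z_b=\kappa/q$ gives $\phi_I=o(N)$.

For $\kappa<1$, Lemma 1(b) gives

$$\phi_I\le N\sum_{\ell\ge3}q^{\ell-1}(\kappa/q)^\ell=O(N/q).$$

Lemma 1(a) extends the conclusion $\phi_I=o(N)$ to $\kappa=1$. For $\kappa>1$, use a product trial measure with a small magnetization $x$. It gives

$$\phi_I/N\ge(\kappa-1)x^2/2-O(x^4)-O(1/q).$$

By Theorem 2, the paramagnetic region is exactly $\beta J_0\le1$ and $\beta\tilde J\le1$. No transitivity or expansion is needed.

### 9.2 SK model superposed on a Bethe lattice spin glass

The next model has unbounded degrees and also has bonds of order one. Take any $q$-regular graphs with fixed $q\ge3$ and girth tending to infinity. Give their bonds a fixed law $\mu$ satisfying (1). Join all other pairs by Gaussian couplings with variance $\tilde J^2/N>0$ and mean $J_0/N$, where $J_0=\beta_N\tilde J^2$.

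Write $a=\int d\mu\,\tanh(\beta J)$ and $w=\int d\mu\,\tanh^2(\beta J)$. The paramagnetic region is exactly

$$\beta J_0(1+a)+(q-1)a\le1,\qquad\beta^2\tilde J^2(1+w)+(q-1)w\le1.\tag{13}$$

To prove this, give weight $p$ to the regular bonds and weight $\kappa/N$, with $\kappa>0$, to the other pairs. The mean percolation cluster size on the $q$-regular tree is

$$\chi_0=\frac{1+p}{1-(q-1)p}$$

when $(q-1)p<1$, and is infinite otherwise. We show that $\phi_I=o(N)$ if and only if $\kappa\chi_0\le1$.

Suppose $\kappa\chi_0<1$. Cycles with $n\ge1$ weak bonds weigh in total at most $(\kappa\chi_0)^n$. Cycles with no weak bond weigh $o(N)$, because the girth diverges. Lemma 1(b) gives $\phi_I=o(N)$, and Lemma 1(a) covers the case of equality.

Suppose $\kappa\chi_0>1$. For every $B>0$, the weak bonds contribute to (2) a factor

$$\exp\Big(\frac\kappa{2N}\Big(\sum_i\sigma_i\Big)^2+O(1)\Big)\ge\exp\Big(B\sum_i\sigma_i-\frac{NB^2}{2\kappa}+O(1)\Big).$$

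On the regular bonds, write $1+p\tilde\sigma_b$ as the mean of $1+\omega_b\tilde\sigma_b$ with $\omega_b$ Bernoulli. The normalized spin sum is then at least $\prod_{\mathcal C}\cosh(B|\mathcal C|)$, the product running over the clusters of $\omega$. Jensen's inequality gives

$$\liminf\frac{\phi_I}N\ge\mathbb E\,\frac{\log\cosh(B|\mathcal C|)}{|\mathcal C|}-\frac{B^2}{2\kappa},$$

where $\mathcal C$ is now the cluster of the root of the tree, and the ratio is read as $B$ if $\mathcal C$ is infinite. By Fatou's lemma, the right side is positive for small $B$.

Applying Theorem 2 to $(p,\kappa)=(a,\beta J_0)$ and $(w,\beta^2\tilde J^2)$ gives (13). If $\beta_N=0$, the first condition is vacuous.

Without the weak bonds, the ferromagnet has $\phi_I=o(N)$ exactly when $(q-1)p\le1$ [17]. We then obtain the Bethe lattice boundary $(q-1)\max(a,w)=1$ of [1], on every large-girth regular sequence and with bias.

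## 10. Conclusions

For couplings satisfying (1), the upper phase boundary of the free energy is determined by the two related Ising models, or equivalently by two Bernoulli percolation models. This holds on every sequence of graphs with extensive coupling variance, and it follows from inequalities valid at each finite size.

The exponent $63$ has not been optimized. On the complete graph with Bernoulli variables of mean $(1+\varepsilon)/N$, one has $R\asymp\varepsilon^3N$ and $\phi_I\asymp\varepsilon^2N$. The best exponent in Proposition 1 is therefore at least $3/2$.

We have not treated biased laws without a common Nishimori temperature. Nor do the results locate the transition on graphs where short loops carry extensive weight.
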